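\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\def\x{\boldsymbol{x}}
\def\y{\boldsymbol{y}}
\def\cI{\mathcal I}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\cX{\mathcal X}
\def\wh{\widehat}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the universal coding theorem for generalized
complementary delivery networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the universal coding theorem
of Kimura, Uyematsu, Kuzuoka and Watanabe for generalized complementary delivery
networks. In such a network, one encoder serves $N_d$ decoders, each of which
holds part of the source and wants the rest. The proof reduces the network to a
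single decoder: a pigeonhole argument merges any $N_d$ codes, each designed for
one decoder, at a total cost of $\log N_d$ bits. The direct and converse bounds
follow with their original constants at every block length. In addition, all the
decoders attain their individually optimal error exponents at the same time.
\end{abstract}

%%%%%%%%
\section{Introduction}

The study of source coding with side information goes back to Slepian and Wolf
\cite{SW}. Csisz\'ar and K\"orner \cite{CK80} showed that a large class of
source networks admits universal codes, that is, codes designed without
knowledge of the source distribution. In one such network, a satellite knows the
data of several ground stations and broadcasts a single codeword, from which
every station recovers the data it lacks. Wyner, Wolf and Willems \cite{WWW}
found the minimum rate for three stations. The version with any number of
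sources and decoders is called the \emph{generalized complementary delivery
network}.

Kimura, Uyematsu and Kuzuoka \cite{KUK} constructed universal codes with the
optimal error exponent for two sources and two decoders, using K\"onig's edge
coloring theorem. Kimura, Uyematsu, Kuzuoka and Watanabe \cite{KUKW} proved the
general theorem, which is restated below as Theorem~\ref{thm:main}. They build a
graph on each joint type class, describe its cliques and its degree through
conditional types and V-shells, and color it by Brooks' theorem. The encoder
sends the type and the color. Their converse rests on lower bounds for the sizes
of V-shells and for the probabilities of type classes.

Two other papers come closest to simplifying that proof. Kuzuoka, Kimura and
Uyematsu \cite{KKU} add the codewords of two Slepian-Wolf codes. This avoids
graphs, but it treats two decoders, and its exponent is shown to be optimal only
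up to a critical rate. Kelly and Wagner \cite{KW} treat one decoder, and obtain
the optimal exponent when the side information is a function of the source. They
use the greedy bound $\chi\le\Delta+1$ on the chromatic number, which can also
replace Brooks' theorem in \cite{KUKW}. The graph on each type class, the degree
count through V-shells and the two-part codeword all remain after this
replacement.

This paper separates the network from the probability calculation. Each decoder
first chooses, without regard to the others, the set of sequences that it is to
reproduce. One pass through the sequences then merges these choices into a
single code (Lemma~\ref{lem:merge}). This step involves no types and no
probabilities. What is left is a problem for one decoder, and both its direct
part and its converse follow in a few lines from two identities and one
elementary inequality. The proof needs no coding graphs, no coloring theorem, no
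type index in the codeword and no lower bound on V-shells, and it quotes no
outside result. It also proves more: \cite{KUKW} determines the exponent of the
sum of the error probabilities, whereas here each term of the sum has its own
optimal exponent.

The ingredients are classical. The merging step is the first-fit argument behind
Clos's nonblocking switches \cite{Clos} and the greedy edge coloring of
hypergraphs. The facts about types are standard \cite{CK}, and the calculation
for one decoder is a conditional form of the usual one for a single source. The
contribution is the reduction of the network theorem to that calculation.

Section~\ref{sec:pre} fixes the notation, and Section~\ref{sec:form} states the
problem and the theorem. Section~\ref{sec:code} describes the code, and
Section~\ref{sec:general} completes the proof. The rest of
Section~\ref{sec:theorems} and Section~\ref{sec:fv} give further applications,
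on which the proof does not depend.

%%%%%%%%
\section{Preliminaries}
\label{sec:pre}

\subsection{Basic definitions}

Logarithms are binary, and $\cI_M=\{1,\dots,M\}$. A minimum or infimum over the
empty set is $\infty$, and $2^{-\infty}=0$. Entropy and divergence are written
as $H(Q)$ and $D(Q\|P)$.

A source has $N_s$ components with finite alphabets
$\cX^{(1)},\dots,\cX^{(N_s)}$. It emits independent letters with a distribution
$P$ on $\cX=\cX^{(1)}\times\dots\times\cX^{(N_s)}$, so that a block
$\x\in\cX^n$ has probability $P^n(\x)$.

A network is specified by sets $\cS_1,\dots,\cS_{N_d}\subseteq\cI_{N_s}$, where
$\cS_j$ lists the components that decoder $j$ lacks. Let $\pi_j$ be the map that
deletes these components from a letter, or from every letter of a block. The
side information of decoder $j$ is then $\pi_j(\x)$. For a distribution $Q$ on
$\cX$, let $Q_j$ be its marginal under $\pi_j$, and put
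\[
  H_j(Q)=H(Q)-H(Q_j),\qquad h(Q)=\max_{j\in\cI_{N_d}}H_j(Q).
\]
Thus $H_j(Q)$ is the conditional entropy, under $Q$, of what decoder $j$ lacks
given what it has.

\subsection{Types of sequences}

The \emph{type} of $\x\in\cX^n$ is its empirical distribution. Let $\cP_n$ be
the set of types, and let $T_Q\subseteq\cX^n$ be the class of sequences of type
$Q$. Put
\[
  K=(n+1)^{|\cX|},\qquad \epsilon_n(N)=\frac1n\log(NK).
\]
A type is determined by $|\cX|-1$ of its letter counts, so $|\cP_n|\le K/(n+1)$.

Let $\x\in T_Q$. Multiplying the probabilities of its letters gives
$Q^n(\x)=2^{-nH(Q)}$ and $P^n(\x)=2^{-n(H(Q)+D(Q\|P))}$. Since $\pi_j(\x)$ has
type $Q_j$, we also have $Q_j^n(\pi_j(\x))=2^{-nH(Q_j)}$. Hence, for every
$\x\in T_Q$,
\begin{align}
  P^n(\x)&=2^{-nD(Q\|P)}\,Q^n(\x), \label{eq:tilt}\\
  Q^n(\x)&=2^{-nH_j(Q)}\,Q_j^n(\pi_j(\x)). \label{eq:cond}
\end{align}
The converse needs one more standard fact.

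\begin{lemma}\label{lem:mode}
  $Q^n(T_Q)\ge 1/K$ for every $Q\in\cP_n$.
\end{lemma}

\begin{IEEEproof}
Put $k_a=nQ(a)$. Under $Q^n$, the class with letter counts $(m_a)_{a\in\cX}$ has
probability $(n!/n^n)\prod_a k_a^{m_a}/m_a!$, where $0^0=1$. Passing from $m-1$
to $m$ multiplies $k^m/m!$ by $k/m$, so each factor is largest at $m_a=k_a$.
Thus $T_Q$ is a most probable class among at most $K$ classes.
\end{IEEEproof}

%%%%%%%%
\section{Problem formulation}
\label{sec:form}

A decoder can attach its side information to its estimate of the missing
components. We therefore regard its output as an estimate of the whole block.

\begin{definition}[Fixed-length code]
  A code of block length $n$ with $M_n$ codewords consists of maps
  \[
    \varphi_n:\cX^n\to\cI_{M_n},\qquad
    \wh\varphi_n^{(j)}:\cI_{M_n}\times\pi_j(\cX^n)\to\cX^n
    \quad(j\in\cI_{N_d}),
  \]
  where $\wh\varphi_n^{(j)}(m,\y)$ has side information $\y$. Decoder $j$ is
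  \emph{correct} on $\x$ if $\wh\varphi_n^{(j)}(\varphi_n(\x),\pi_j(\x))=\x$.
  Its error probability $e_n^{(j)}$ is the $P^n$-probability that it is not
  correct. The code is \emph{universal} if it does not depend on $P$.
\end{definition}

\begin{definition}[Exponents]
  For a source $P$ and a real number $R$, let
  \[
    E_n^{(j)}(R)=\min_{Q\in\cP_n:\,H_j(Q)>R}D(Q\|P),\qquad
    E_n(R)=\min_jE_n^{(j)}(R)=\min_{Q\in\cP_n:\,h(Q)>R}D(Q\|P).
  \]
  Define $E^{(j)}(R)$ and $E(R)=\min_jE^{(j)}(R)$ in the same way, with an
  infimum over all distributions on $\cX$ in place of the minimum over types.
\end{definition}

The following is the theorem to be proved. In \cite{KUKW}, the infimum $E(R)$ is
written as a minimum, although it need not be attained.

\begin{theorem}[{\cite[Theorems 3 and 4, Corollary 1]{KUKW}}]\label{thm:main}
  Fix a network and a real number $R>0$.
  \begin{enumerate}
  \item For every $n\ge1$ there is a universal code such that, for every $P$,
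    \[
      \frac1n\log M_n\le R+\epsilon_n(N_d),\qquad
      \sum_je_n^{(j)}\le 2^{-n\{E_n(R)-\epsilon_n(N_d)\}}.
    \]
  \item For every $n\ge1$ and every $P$, a code with $\frac1n\log M_n=R$
    satisfies
    \[
      \sum_je_n^{(j)}\ge 2^{-n\{E_n(R+\epsilon_n(2))+\epsilon_n(2)\}}.
    \]
  \item There is a sequence of universal codes such that, for every $P$,
    \[
      \limsup_{n\to\infty}\frac1n\log M_n\le R,\qquad
      \lim_{n\to\infty}-\frac1n\log\sum_je_n^{(j)}=E(R).
    \]
  \end{enumerate}
\end{theorem}

%%%%%%%%
\section{Code construction}
\label{sec:code}

Let $C_1,\dots,C_{N_d}$ be arbitrary subsets of $\cX^n$. We construct a code in
which decoder $j$ is correct on $C_j$. Give decoder $j$ an initially blank
table, with a row for each value $\y$ of its side information and a column for
each positive integer $m$.

\medskip\noindent
[Encoding]\\
Go through the sequences $\x\in\cX^n$ in any fixed order, and do the following
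for each one.
\begin{enumerate}
  \item For every $j$ with $\x\in C_j$, select row $\pi_j(\x)$ of table $j$.
  \item Let $\varphi_n(\x)$ be the first column that is blank in all the
    selected rows. Write $\x$ in that column of each selected row.
\end{enumerate}
If no row is selected, this gives $\varphi_n(\x)=1$. Put
$M_n=\max_{\x}\varphi_n(\x)$.

\medskip\noindent
[Decoding: $\wh\varphi_n^{(j)}$]\\
Given $(m,\y)$, output the entry in row $\y$ and column $m$ of table $j$. If
that cell is blank, output any fixed sequence with side information $\y$.

\medskip
The number of codewords is governed by the \emph{width} of a set
$C\subseteq\cX^n$ for decoder $j$, defined as
\[
  w_j(C)=\max_{\y}\bigl|\{\x\in C:\pi_j(\x)=\y\}\bigr|.
\]

\begin{lemma}[Merging]\label{lem:merge}\leavevmode
  \begin{enumerate}
  \item If $L\ge1$ and $w_j(C_j)\le L$ for all $j$, then the above code has
    $M_n\le N_dL$, and each decoder $j$ is correct on $C_j$.
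  \item In any code, a set on which decoder $j$ is correct has width at most
    $M_n$ for that decoder.
  \end{enumerate}
\end{lemma}

\begin{IEEEproof}
1) No cell is overwritten, so decoder $j$ is correct on $C_j$. When $\x$ is
reached, a selected row of table $j$ holds only other members of $C_j$ with the
same side information as $\x$, each of them once. It therefore has at most $L-1$
filled cells. At most $N_d$ rows are selected, so
$\varphi_n(\x)\le N_d(L-1)+1\le N_dL$.

2) For each $\y$, the decoder has at most $M_n$ possible outputs.
\end{IEEEproof}

\begin{remark}
  Suppose that each decoder has a private code with $L$ codewords, whose encoder
  sees all of $\x$. Let $C_j$ be the set on which the $j$-th of these codes is
  correct. The two parts of Lemma~\ref{lem:merge} give one common code with at
  most $N_dL$ codewords, in which no decoder makes any new error. This holds for
  every source, with or without memory.
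\end{remark}

%%%%%%%%
\section{Coding theorems}
\label{sec:theorems}

\subsection{General cases}
\label{sec:general}

We prove the three parts of Theorem~\ref{thm:main} for each decoder separately,
starting with the direct part.

\begin{theorem}\label{thm:direct}
  For every $R>0$ and $n\ge1$ there is a universal code such that, for every $P$
  and every $j$,
  \[
    M_n\le N_d|\cP_n|2^{nR},\qquad e_n^{(j)}\le K\,2^{-nE_n^{(j)}(R)}.
  \]
\end{theorem}

\begin{IEEEproof}
By Eq.~\eqref{eq:cond}, each member of $T_Q$ has conditional $Q^n$-probability
$2^{-nH_j(Q)}$ given its side information. For a fixed value of the side
information these probabilities sum to at most one, so
\begin{equation}\label{eq:width}
  w_j(T_Q)\le 2^{nH_j(Q)}.
\end{equation}
Let $C_j$ be the union of the classes $T_Q$ with $H_j(Q)\le R$. This set does
not depend on $P$, and $w_j(C_j)\le|\cP_n|2^{nR}$. Lemma~\ref{lem:merge} gives a
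universal code of the required size with
\begin{equation}\label{eq:tail}
  e_n^{(j)}\le P^n(\cX^n\setminus C_j)
  =\sum_{Q\in\cP_n:\,H_j(Q)>R}2^{-nD(Q\|P)}Q^n(T_Q)
  \le K\,2^{-nE_n^{(j)}(R)},
\end{equation}
where the equality uses Eq.~\eqref{eq:tilt}.
\end{IEEEproof}

\medskip
The same two identities give the converse.

\begin{theorem}\label{thm:converse}
  A code with $M_n\le2^{nR}$ satisfies, for every $P$ and every $j$,
  \[
    e_n^{(j)}\ge\frac1{2K}\,2^{-nE_n^{(j)}(R+\epsilon_n(2))}.
  \]
\end{theorem}

\begin{IEEEproof}
Let $C$ be the set of all sequences on which decoder $j$ is correct. Since
$w_j(C)\le2^{nR}$ by Lemma~\ref{lem:merge}, Eq.~\eqref{eq:cond} gives, for every
type $Q$,
\begin{equation}\label{eq:small}
  Q^n(T_Q\cap C)\le\sum_{\y}2^{nR}\,2^{-nH_j(Q)}Q_j^n(\y)=2^{n(R-H_j(Q))}.
\end{equation}
If $H_j(Q)>R+\epsilon_n(2)$, the right-hand side is less than $1/(2K)$. Then
\[
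  e_n^{(j)}\ge P^n(T_Q\setminus C)=2^{-nD(Q\|P)}Q^n(T_Q\setminus C)
  \ge 2^{-nD(Q\|P)}\Bigl(\frac1K-\frac1{2K}\Bigr),
\]
where the equality uses Eq.~\eqref{eq:tilt} and the last step uses
Lemma~\ref{lem:mode}. Choose such a $Q$ with the least divergence. If there is
none, the asserted lower bound is zero.
\end{IEEEproof}

\medskip
The two bounds have the same exponent in the limit.

\begin{corollary}\label{cor:limit}
  The codes of Theorem~\ref{thm:direct} satisfy, for every $P$ and every $j$,
  \[
    \lim_{n\to\infty}-\frac1n\log e_n^{(j)}=E^{(j)}(R).
  \]
\end{corollary}

\begin{IEEEproof}
Since $E_n^{(j)}(R)\ge E^{(j)}(R)$, Theorem~\ref{thm:direct} shows that the
lower limit is at least $E^{(j)}(R)$. If this value is infinite, we are done.
Otherwise, take any distribution $Q$ with $H_j(Q)>R$ and $D(Q\|P)<\infty$. By
rounding, choose types $Q^{(n)}\in\cP_n$ that tend to $Q$ and vanish wherever
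$Q$ does. By continuity, $D(Q^{(n)}\|P)\to D(Q\|P)$, and
$H_j(Q^{(n)})>R+\epsilon_n(N_d)+\epsilon_n(2)$ for large $n$.
Theorem~\ref{thm:converse}, applied at the rate $R+\epsilon_n(N_d)$, shows that
the upper limit is at most $D(Q\|P)$. Now take the infimum over $Q$.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
We have $2^{n\epsilon_n(N)}=NK$, $|\cP_n|\le K$ and
\[
  \max_je_n^{(j)}\le\sum_je_n^{(j)}\le N_d\max_je_n^{(j)}.
\]
Hence parts 1), 2) and 3) follow from Theorem~\ref{thm:direct},
Theorem~\ref{thm:converse} and Corollary~\ref{cor:limit}, respectively.
\end{IEEEproof}

\subsection{A special case}

For $N_d=2$, \cite[Theorem 7]{KUKW} lowers the rate in part 1) of
Theorem~\ref{thm:main} to $R+\epsilon_n(1)$. Its proof uses a second family of
graphs and K\"onig's theorem. That statement is already contained in
Theorem~\ref{thm:direct}, because
\[
  N_d|\cP_n|\le\frac{N_d}{n+1}K\le K\qquad\text{whenever } n\ge N_d-1.
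\]
For two decoders, this covers every $n\ge1$.

\subsection{Probability of correct decoding}

Theorems 5 and 6 of \cite{KUKW} give direct and converse exponents for correct
decoding, with a gap between them. They are stated for $1-\sum_je_n^{(j)}$, which
can be negative. We use instead the probability $c_n$ that all the decoders are
correct, which is at least that quantity. For $c_n$, the converse exponent is
attainable. Write $|t|^+=\max\{t,0\}$ and
\[
  F_n(R)=\min_{Q\in\cP_n}\bigl\{D(Q\|P)+|h(Q)-R|^+\bigr\}.
\]

\begin{theorem}
  For every $R>0$ and $n\ge1$ there is a universal code such that, for every
  $P$,
  \[
    \frac1n\log M_n\le R+\epsilon_n(N_d),\qquad
    c_n\ge\frac{2^{-nF_n(R)}}{(N_d+1)K}.
  \]
  Conversely, every code with $M_n\le2^{nR}$ has $c_n\le K\,2^{-nF_n(R)}$.
\end{theorem}

\begin{IEEEproof}
\emph{Direct part.} Put $L=\lceil2^{nR}\rceil$. For each type $Q$, choose a
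maximal set $B_Q\subseteq T_Q$ with $w_j(B_Q)\le L$ for all $j$. By maximality,
each $\x\in T_Q\setminus B_Q$ shares the value $\pi_j(\x)$ with $L$ members of
$B_Q$, for some $j$. For each $j$ there are at most $|B_Q|/L$ such values, so
Eq.~\eqref{eq:width} gives
\[
  |T_Q|\le|B_Q|+N_d\frac{|B_Q|}{L}2^{nh(Q)}
  \le(N_d+1)\,2^{n|h(Q)-R|^+}|B_Q|.
\]
Apply Lemma~\ref{lem:merge} with every $C_j$ equal to $\bigcup_QB_Q$, whose
widths are at most $|\cP_n|L\le K2^{nR}$. By Eq.~\eqref{eq:tilt} and
Lemma~\ref{lem:mode},
\[
  c_n\ge P^n(B_Q)\ge\frac{2^{-nD(Q\|P)}}{K}\cdot\frac{|B_Q|}{|T_Q|}
\]
for every type $Q$. Take the type that attains $F_n(R)$.

\emph{Converse part.} Let $C$ be the set on which all the decoders are correct.
Eq.~\eqref{eq:small} holds for this set and every $j$, so
$Q^n(T_Q\cap C)\le2^{-n|h(Q)-R|^+}$. Multiply by $2^{-nD(Q\|P)}$, use
Eq.~\eqref{eq:tilt}, and sum over the types.
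\end{IEEEproof}

%%%%%%%%
\section{Variable-length coding}
\label{sec:fv}

In a variable-length code, the values of the encoder form a prefix-free set of
binary words, and every decoder has error probability zero. The overflow
probability $\overline\rho_n(R)$ is the probability that the codeword has more
than $nR$ bits. The next theorem contains the overflow bounds of
\cite[Theorems 10 and 11]{KUKW}. We use Kraft's inequality
\cite[Theorem 5.2.1]{CT}: a prefix-free set of binary words with lengths
$l_1,\dots,l_k$ exists if and only if $\sum_i2^{-l_i}\le1$.

\begin{theorem}
  For every $n\ge1$ there is a universal variable-length code such that, for
  every $P$ and every $R>0$,
  \[
    \overline\rho_n(R)\le K\,2^{-nE_n(R-\epsilon_n(N_d))}.
  \]
  Conversely, every variable-length code satisfies
  \[
    \overline\rho_n(R)\ge\frac1{2K}\,2^{-nE_n(R+\epsilon_n(2))}.
  \]
\end{theorem}

\begin{IEEEproof}
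\emph{Direct part.} For each type $Q$, Lemma~\ref{lem:merge} and
Eq.~\eqref{eq:width} give a code with $M_Q\le N_d2^{nh(Q)}$ codewords whose
decoders are all correct on $T_Q$. Encode $\x\in T_Q$ by the pair $(Q,m)$, where
$m$ is its codeword in that code. Represent this pair by a word of length
\[
  \lfloor\log(KM_Q)\rfloor\le n\{h(Q)+\epsilon_n(N_d)\}.
\]
The Kraft sum is at most $2|\cP_n|/K\le1$, so the words can be chosen
prefix-free. Overflow requires $h(Q)>R-\epsilon_n(N_d)$, and summing over these
types as in Eq.~\eqref{eq:tail} gives the bound.

\emph{Converse part.} At most $2^{nR}$ codewords have length at most $nR$. Number
them from $1$, and send the number $1$ in place of any longer codeword. This
gives a fixed-length code with $M_n\le2^{nR}$ and
$e_n^{(j)}\le\overline\rho_n(R)$ for every $j$. Apply
Theorem~\ref{thm:converse}.
\end{IEEEproof}

%%%%%%%%
\section{Concluding remarks}

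The network enters the proof only through Lemma~\ref{lem:merge}, which shows
that serving $N_d$ decoders together costs at most $\log N_d$ bits more than
serving the most demanding one alone. The universal coding theorem of
\cite{KUKW} then follows from a calculation for one decoder, and it holds for
each decoder individually.

The decoding tables have exponential size, as do the graphs in \cite{KUKW}. The
two questions raised there, on practical codes and on universal lossy codes for
the general network, are not addressed by this argument.

%%%%%%%%
\begin{thebibliography}{10}

\bibitem{SW}
D.~Slepian and J.~K. Wolf, ``Noiseless coding of correlated information
sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~4, pp. 471--480, 1973.

\bibitem{CK80}
I.~Csisz\'ar and J.~K\"orner, ``Towards a general theory of source networks,''
\emph{IEEE Trans. Inf. Theory}, vol.~26, no.~2, pp. 155--165, 1980.

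\bibitem{WWW}
A.~D. Wyner, J.~K. Wolf, and F.~M.~J. Willems, ``Communicating via a processing
broadcast satellite,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~6,
pp. 1243--1249, 2002.

\bibitem{KUK}
A.~Kimura, T.~Uyematsu, and S.~Kuzuoka, ``Universal coding for correlated
sources with complementary delivery,'' \emph{IEICE Trans. Fundamentals},
vol. E90-A, no.~9, pp. 1840--1847, 2007; arXiv:0710.4187.

\bibitem{KUKW}
A.~Kimura, T.~Uyematsu, S.~Kuzuoka, and S.~Watanabe, ``Universal source coding
over generalized complementary delivery networks,'' arXiv:0710.4987, 2007.

\bibitem{KKU}
S.~Kuzuoka, A.~Kimura, and T.~Uyematsu, ``Universal coding for lossless and
lossy complementary delivery problems,'' arXiv:0802.1567, 2008.

\bibitem{KW}
B.~G. Kelly and A.~B. Wagner, ``Improved source coding exponents via
Witsenhausen's rate,'' arXiv:1001.3885, 2010.

\bibitem{Clos}
C.~Clos, ``A study of non-blocking switching networks,'' \emph{Bell Syst. Tech.
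J.}, vol.~32, no.~2, pp. 406--424, 1953.

\bibitem{CK}
I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for
Discrete Memoryless Systems}. New York: Academic Press, 1981.

\bibitem{CT}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed.
Hoboken, NJ: Wiley, 2006.

\end{thebibliography}

\end{document}
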